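\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\depth}{depth}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\kk}{\mathfrak k}
\newcommand{\calS}{\mathcal S}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
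\newcommand{\down}{{\downarrow}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\title[Structure and realization of $v$-class semigroups]{Structure and realization of $v$-class semigroups of Noetherian domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isobe proved that a Noetherian domain satisfying Serre's condition $(S_2)$ is strictly closed if and only if its $v$-class semigroup is a union of groups. We strengthen this theorem in two ways.
First, we remove $(S_2)$. For every Clifford $v$-regular Noetherian domain, we identify the divisorial ideals with partially defined Cartier divisors on a space of infinitely near points, and we find the exact relation with strict closedness.
Second, we determine exactly which monoids are $v$-class semigroups of strictly closed domains satisfying $(S_2)$, with no finiteness assumption on the normalization. Each of them occurs for a Cohen-Macaulay domain of any given positive dimension.
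\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the multiplication of divisorial ideals in Noetherian domains. Let $R$ be a Noetherian domain that is not a field, with field of fractions $K$ and integral closure $\bar R$. Fractional ideals are always nonzero, colons are taken in $K$, and $X^v=R:(R:X)$. The \emph{$v$-class semigroup} $\calS^v(R)$ consists of the isomorphism classes of the fractional ideals $X=X^v$, with product $[X][Y]=[(XY)^v]$. We write $\Cl^v(R)$ for its group of units. One calls $R$ \emph{Clifford $v$-regular} if $\calS^v(R)$ is a union of groups, and \emph{Boole $v$-regular} if all its elements are idempotent. Following Lipman \cite{L}, $R$ is \emph{strictly closed} if it equals
\[
R^*=\{\alpha\in\bar R\mid \alpha\otimes1=1\otimes\alpha\text{ in }\bar R\otimes_R\bar R\}.
\]

Isobe \cite[Theorem A]{I} proved that a domain satisfying $(S_2)$ is Clifford $v$-regular if and only if $R=R^*$. He also showed that $\calS^v(R)$ is then the disjoint union of the groups $\Cl^v(A)$, where $A$ runs over the divisorial finite birational extensions of $R$. The stability criteria of Kabbaj and Mimouni \cite[Theorems 2.2, 2.6]{KM} and of Gabelli and Picozza \cite[\S3]{GP} likewise concern $t$-dimension one, which for Noetherian domains means $(S_2)$. However, Clifford $v$-regular domains need not satisfy $(S_2)$ (\cite[Example 2.4]{KM}).

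We first describe the semigroup without this hypothesis. For a Noetherian local domain $(O,\m_O)$, set $O'=\m_O:\m_O$. If $O'\ne O$, we call the localizations of $O'$ at its maximal ideals the \emph{children} of $O$. Otherwise $O$ has no children. The \emph{points} of $R$ are the rings $R_P$ with $\depth R_P=1$ and all their descendants. They form a set $\calP(R)$, ordered by inclusion. Let $\calT(R)$ be the set of points that are not DVRs. The \emph{center} of a point $O$ is $\m_O\cap R$.

Let $D$ be a finite down-set of $\calT(R)$, that is, a finite subset closed under passing to smaller elements. Let $\Div_D$ be the group of families $\xi=(\xi_O)_{O\in\calP(R)\setminus D}$ such that $\xi_O$ is a principal fractional ideal of $O$, $\xi_OQ=\xi_Q$ whenever $O\subseteq Q$, and $\xi_O=O$ away from finitely many centers. Let $\Pic_D$ be its quotient by the image of $K^\times$. The disjoint unions $\bigsqcup_D\Div_D$ and $\bigsqcup_D\Pic_D$ are monoids: two families are multiplied at the points where both are defined.

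\begin{thma}[Theorem \ref{thmA}]
For a Noetherian domain $R$, the following are equivalent.
\begin{enumerate}[$(1)$]
\item $R=R^*$, and $PQ=\m_Q$ whenever $Q$ is a child of some $R_P$ and $\dim Q\ge2$.
\item $R$ is Clifford $v$-regular.
\item For each point $O$ and each child $Q$ of $O$, the ideal $\m_OQ$ is principal or equal to $\m_Q$.
\end{enumerate}
In this case, sending $X$ to the family of those $XO$ that are principal gives an isomorphism of monoids
\[
\calS^v(R)\cong\bigsqcup_D\Pic_D,
\]
where $D$ runs over the finite down-sets of $\calT(R)$. In particular, the idempotents of $\calS^v(R)$ form a distributive lattice.
\end{thma}

Under $(S_2)$ all points have dimension one, so (1) reads $R=R^*$ and we recover Isobe's equivalence. His third condition, that each divisorial ideal be divisorial and $v$-invertible over its endomorphism ring, forces $(S_2)$ by \cite[Proposition 3.2]{GP}. Theorem A also gives negative answers to two questions in \cite[Remark 2.11]{KM} (Examples \ref{ex1} and \ref{ex3}).

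We then ask which unions of groups occur in Isobe's theorem. A \emph{forest} is a poset $\calT$ in which each $\down\tau=\{\sigma\mid\sigma\le\tau\}$ is a finite chain. Its components are its \emph{trees}, and its maximal chains are its \emph{branches}. A \emph{labelled forest} $(G,\calT,N)$ consists of an abelian group $G$, a forest $\calT$, and subgroups $N_\tau\subseteq G$ with $N_\sigma\subseteq N_\tau$ for $\sigma\le\tau$. It defines a monoid
\[
M(G,\calT,N)=\bigsqcup_D G/N_D,\qquad N_D=\sum_{\tau\in D}N_\tau .
\]
Here $D$ runs over the finite down-sets of $\calT$, and the product of $g+N_D$ and $h+N_E$ is $g+h+N_{D\cup E}$. We call a labelled forest \emph{admissible} if each tree has finitely many branches and the labels on the infinite branches satisfy the explicit torsion or divisibility conditions of Definition \ref{adm}. Every labelled forest with $\calT$ finite is admissible.

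\begin{thmb}[Theorem \ref{thmB}]
Let $M$ be a commutative monoid and let $d\ge1$. The following are equivalent.
\begin{enumerate}[$(1)$]
\item $M\cong\calS^v(R)$ for a strictly closed Noetherian domain $R$ satisfying $(S_2)$.
\item $M\cong\calS^v(R)$ for a strictly closed Cohen-Macaulay domain $R$ of dimension $d$.
\item $M\cong M(G,\calT,N)$ for an admissible labelled forest $(G,\calT,N)$.
\end{enumerate}
The labelled forest is determined by $M$ up to isomorphism.
\end{thmb}

Thus Theorem B lists all restrictions on the semigroups in Isobe's theorem. The case $\calT=\emptyset$, $d=1$ is Claborn's theorem that every abelian group is the class group of a Dedekind domain \cite{Cl}. Without $(S_2)$ further monoids occur (Example \ref{ex2}). Theorem A describes them in terms of $R$, but we do not classify them abstractly.

Infinitely near points are classical in the theory of Arf rings \cite{L,BDF}. Dao \cite{D} showed that they give the indecomposable reflexive modules over a complete reduced Arf ring; see also \cite{IK}. Our construction uses Claborn's method of deleting prime divisors, the derivation method of Ferrand and Raynaud \cite{FR} and Olberding \cite{O1}, and the idea, as in Hochster \cite{H}, of combining many local rings by means of independent variables.

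Section \ref{points} relates the points of $R$ to strict closedness, and Section \ref{structure} proves Theorem A. Section \ref{forests} shows that the labelled forest of a strictly closed $(S_2)$ domain is admissible. Section \ref{construction} realizes every admissible labelled forest.

\section{Infinitely near points and strict closedness}\label{points}

We write (C) for condition (3) of Theorem A, and put $\calP=\calP(R)$ and $\calT=\calT(R)$. A Noetherian domain is the intersection of its localizations of depth one, and a nonzero element lies in only finitely many primes of depth one.

Let $O$ be a Noetherian local domain that is not a field. If $O$ is not a DVR, then $O'=O:\m_O$. Hence exactly one of the following holds: $O$ is a DVR; $\depth O\ge2$, and we call $O$ \emph{deep}; or $O'\ne O$, and we call $O$ \emph{pinched}. For a fractional ideal $X$ and $x\in K^\times$,
\begin{equation}\label{prin}
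XO=xO\iff x^{-1}\in(O:X)\setminus(\m_O:X).
\end{equation}
In particular, $O:X=\m_O:X$ if $XO$ is not principal. If $Q$ is a child of $O$, then localizing $\m_O:\m_O=O'$ gives
\begin{equation}\label{end}
\m_OQ:\m_OQ=Q .
\end{equation}

\begin{lem}\label{basic}
Let $O$ be a point.
\begin{enumerate}[$(1)$]
\item If $\q$ is a nonmaximal prime of $O$, then $O_\q=R_{\q\cap R}$.
\item A point $Q\supsetneq O$ either is a descendant of $O$ or contains a point $O_\q$ with $\q$ nonmaximal.
\item Assume {\rm(C)}. Each child $Q$ of $O$ is either one-dimensional with $\m_OQ$ principal, or deep with $\m_OQ=\m_Q$. Each point contains only finitely many points.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The extension $O\subseteq O'$ is finite and is an equality at nonmaximal primes of $O$. The assertion follows by induction on the number of generations.

(2) Put $\q=\m_Q\cap O$, and let $P$ be the center of $Q$. If $\q$ is nonmaximal, then $O_\q=R_P$ is a point by (1). Otherwise $O$ also has center $P$. A local ring dominates at most one child of any point. Hence the points with center $P$ that are dominated by $Q$ lie on one line of descent, and $Q$ is a descendant of $O$.

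(3) The ideal $\m_OQ$ is $\m_Q$-primary. If it is principal, then $\dim Q=1$. If it equals $\m_Q$, then $Q'=Q$ by \eqref{end}, so $Q$ is a DVR or is deep. It follows that a point of dimension at least two is some $R_P$ or a child of it.

Now let $O\subsetneq Q$ be points. The center of $O$ contains that of $Q$, so it lies in a finite set. By (2), either $O$ is an ancestor of $Q$ or $\dim O\ge2$. This leaves finitely many choices for $O$.
\end{proof}

For a fractional ideal $X$ of $R$, let $D(X)$ be the set of points $O$ at which $XO$ is not principal. This is a down-set contained in $\calT$. A product of fractional ideals of a local domain is principal only if both factors are, so $D(XY)=D(X)\cup D(Y)$.

\begin{lem}\label{finite}
If {\rm(C)} holds, then $D(X)$ is finite.
\end{lem}

\begin{proof}
The members of $D(X)$ have only finitely many centers. If $D(X)$ is infinite, K\"onig's lemma gives a chain $O_0\subset O_1\subset\cdots$ of successive children in $D(X)$. By Lemma \ref{basic}(3), $\dim O_1=1$ and $\m_{O_n}O_{n+1}=x_nO_{n+1}$ for some $x_n$. The local ring $V=\bigcup O_n$ is Noetherian by the Krull--Akizuki theorem, and $x_n\in\m_V$.

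We may assume $X\subseteq O_1$. By \eqref{prin}, $yX\subseteq O_n$ implies $yX\subseteq\m_{O_n}\subseteq x_nO_{n+1}$. Hence $X\subseteq x_1\cdots x_nV$ for all $n$, contrary to Krull's intersection theorem.
\end{proof}

\begin{lem}[{\cite{L,C}}]\label{arf}
A one-dimensional Noetherian local domain satisfies {\rm(C)} if and only if it is strictly closed.
\end{lem}

\begin{proof}
By \cite[Theorem 2.2]{L}, the ring is Arf if and only if every local ring $O$ obtained from it by successively blowing up maximal ideals has maximal embedding dimension. This says that $\m_O$ is principal over $O'$, in which case $O'$ is the blow-up (\cite[\S1]{L}). So the Arf property is (C). It is equivalent to strict closedness by \cite[Proposition 4.5]{L} and \cite[Theorem 4.4]{C}.
\end{proof}

For a local domain $O$, let $J(O)$ be the set of products $uZw$, where $u$ is a row and $w$ is a column over $\bar O$, and the matrices $Z$, $uZ$, $Zw$ have entries in $\m_O$. With $O$ in place of $\m_O$, the same recipe gives exactly $O^*$ (\cite[Tag 04VM]{SP}). Row and column operations over $O$ bring any matrix to the form $\operatorname{diag}(1,\dots,1,Z_1)$ with $Z_1$ over $\m_O$. Since $\m_O\bar O\cap O=\m_O$, we get $O^*=O+J(O)$, and
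\begin{equation}\label{zig}
O=O^*\iff J(O)\subseteq\m_O .
\end{equation}
We also use that strict closedness localizes (\cite[Lemma 4.1]{C}), and that $A^*\subseteq B^*$ for overrings $A\subseteq B$. The latter shows that an intersection of strictly closed overrings is strictly closed.

\begin{prop}\label{strict}
Conditions $(1)$ and $(3)$ of Theorem {\rm A} are equivalent.
\end{prop}

\begin{proof}
$(3)\Rightarrow(1):$ The assertion about children is in Lemma \ref{basic}(3). It remains to show that each $O=R_P$ of depth one is strictly closed. We use induction on the height of $P$, and we may assume that $O$ is pinched.

Every child $Q$ of $O$ is strictly closed. If $\dim Q=1$, this is Lemma \ref{arf}. If $Q$ is deep, it is an intersection of rings $R_{P_1}$ of depth one with $P_1\subsetneq P$, by Lemma \ref{basic}(1).

Let $\alpha=uZw\in J(O)$. If $\m_OQ=xQ$, then $\alpha/x=u(Z/x)w\in Q^*=Q$. If $\m_OQ=\m_Q$, then $\alpha\in J(Q)\subseteq\m_Q$. Thus $\alpha\in\bigcap_Q\m_OQ=\m_O$, and \eqref{zig} applies.

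$(1)\Rightarrow(3):$ Let $Q=(O')_M$ be a child of $O=R_P$. If $\dim Q\ge2$, then $\m_OQ=\m_Q$, and $Q$ has no children by \eqref{end}. Suppose that $\dim Q=1$, and set $O_1=O+\m_OQ$. Since $Q/\m_OQ$ is finite over $O/\m_O$, the ring $Q$ is finite over $O_1$. By the Eakin--Nagata theorem, $O_1$ is a one-dimensional Noetherian local domain. Its maximal ideal is $\m_OQ$, and $O_1'=Q$.

Let $\alpha=uZw\in J(O_1)$. The integral closure of $O_1$ is the localization of $\bar O$ at $O'\setminus M$. Choose $s\in O'\setminus M$ such that $su$, $sw$ are over $\bar O$ and $sZ$, $suZ$, $sZw$ are over $\m_O$. Then $s^3\alpha\in J(O)\subseteq\m_O$, so $\alpha\in\m_OQ$. Hence $O_1$ is strictly closed. By Lemma \ref{arf}, $\m_OQ$ is principal and $Q$ satisfies (C).
\end{proof}

\section{The class semigroup of a Clifford $v$-regular domain}\label{structure}

Assuming (C), we set $\rho(X)=(XO)_{O\notin D(X)}\in\Div_{D(X)}$. Then $\rho(XY)=\rho(X)\rho(Y)$. The aim of this section is the following form of Theorem A.

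\begin{thm}\label{thmA}
Conditions $(1)$--$(3)$ of Theorem {\rm A} are equivalent. When they hold, $\rho$ is an isomorphism from the monoid of divisorial fractional ideals onto $\bigsqcup_D\Div_D$. It induces $\calS^v(R)\cong\bigsqcup_D\Pic_D$.
\end{thm}

\begin{lem}\label{nec}
If $R$ is Clifford $v$-regular, then {\rm(C)} holds.
\end{lem}

\begin{proof}
The hypothesis says that for every fractional ideal $X$ there is a fractional ideal $Y$ with $R:X=R:X^2Y$. It therefore passes to localizations. Let $O$ be pinched and Clifford $v$-regular, let $Q$ be a child, and put $C=\m_OQ$. By induction, it suffices to show that either $Q$ is deep and $C=\m_Q$, or $C$ is principal and $Q$ is Clifford $v$-regular.

A fractional ideal $X$ of $O'$ is not principal over $O$, so $O:X=\m_O:X$. The same applies to $X^2Y$. Localizing, we find that for each fractional ideal $X$ of $Q$ there is a fractional ideal $Y$ of $Q$ with
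\begin{equation}\label{reg}
C:X=C:X^2Y .
\end{equation}

Suppose that $\depth Q=1$, and take $X=C$. Then $Q=Q:CY$ by \eqref{end}. Since $Q:\m_Q\ne Q$, this forces $CY=Q$. So $C$ is principal, and \eqref{reg} says that $Q$ is Clifford $v$-regular.

Suppose that $Q$ is deep. Take $X=\m_Q$ and put $W=C:\m_Q$. Then $C\subseteq W\subseteq Q$ and $W=W:\m_QY$. Hence $Y\subseteq Q:\m_QC=Q$, the last equality holding because $\m_QC$ is $\m_Q$-primary. For large $r$ we obtain
\[
W=W:(\m_QY)^r\supseteq C:\m_Q^r\ni1 .
\]
Thus $C=\m_Q$.
\end{proof}

In the next three lemmas we assume (C).

\begin{lem}\label{inj}
For fractional ideals $X,Y$, we have $X^v=Y^v$ if and only if $\rho(X)=\rho(Y)$.
\end{lem}

\begin{proof}
Call an $R$-submodule $W$ of $K$ \emph{good} if $W:X=W:Y$. Good modules are closed under intersections, under $W\mapsto W:Z$, and under localization at a multiplicative subset of $W:W$.

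Suppose that $X^v=Y^v$. Then $R$ and all $R_P$ are good. If a good point $O$ is a DVR, then $\m_O\cong O$ is good. If it is pinched, then $\m_O=O:O'$ and $O'=O:\m_O$ are good, and hence so are $Q$ and $\m_OQ$ for every child $Q$. Deep points have no children and have maximal ideal $\m_OQ$. By induction, all points and their maximal ideals are good. Now \eqref{prin} gives $\rho(X)=\rho(Y)$.

Conversely, suppose that $\rho(X)=\rho(Y)$, and put $D=D(X)=D(Y)$. If $O\notin D$, then $O$ and $\m_O$ are good. If $O\in D$, then by \eqref{prin} one of them is good exactly when the other is. Suppose that some point is not good, and choose a maximal such point $O$ in the finite set $D$. If $O$ is deep, it is the intersection of the larger points $O_\q$ of depth one, so it is good. If $O$ is pinched, then $\m_O=\bigcap_Q\m_OQ$, where $Q$ runs over the children. Each $\m_OQ$ is isomorphic to $Q$ or equal to $\m_Q$, so $\m_O$ is good. Both cases are contradictory. Hence $R=\bigcap R_P$ is good, that is, $X^v=Y^v$.
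\end{proof}

\begin{lem}\label{model}
Let $D$ be a finite down-set of $\calT$.
\begin{enumerate}[$(1)$]
\item There is a finite birational extension $A$ of $R$ such that every minimal element of $\calP\setminus D$ is a localization of $A$ at a prime.
\item There is a fractional ideal $E$ with $D(E)=D$ and $EQ=Q$ for all $Q\in\calP\setminus D$.
\end{enumerate}
\end{lem}

\begin{proof}
For $D=\emptyset$, take $A=E=R$. Otherwise let $O$ be maximal in $D$, and let $A_0,E_0$ work for $D_0=D\setminus\{O\}$. Since $O$ is minimal outside $D_0$, we have $O=(A_0)_\p$ for a prime $\p$.

Let $Q$ be minimal outside $D$. If $Q\not\supseteq O$, then $Q$ is minimal outside $D_0$. If $Q\supsetneq O$, then $Q$ is a child or a localization of $O$, by Lemma \ref{basic}(2). In all cases, $Q$ is a child of $O$ or equals $(A_0)_\q$ with $\q\not\supseteq\p$. Therefore $A=\p:\p$ satisfies (1).

Put $E=E_0A$ if $O$ is pinched, and $E=E_0\p$ if $O$ is deep. Then $EQ=Q$ for all $Q$ as above, and hence for all $Q\notin D$ by Lemma \ref{basic}(3). Also $D(E)\supseteq D_0$, and $EO$ equals $O'$ or $\m_O$ respectively, which is not principal. This proves (2).
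\end{proof}

\begin{lem}\label{surj}
Each $\xi\in\Div_D$ has the form $\rho(X)$.
\end{lem}

\begin{proof}
Take $A$ and $E$ from Lemma \ref{model}. Let $\Sigma$ be the set of primes $\p$ such that $A_\p$ is minimal outside $D$, and write $\xi_\p$ for $\xi_{A_\p}$. Each prime of $R$ lies under finitely many primes of $A$. After scaling $\xi$, we may thus assume that $\xi_\p\subseteq A_\p$ for all $\p\in\Sigma$, with equality for almost all $\p$. Set $X_0=\bigcap_{\p\in\Sigma}(\xi_\p\cap A)$, which is a finite intersection.

Let $\p\ne\p'$ be in $\Sigma$, and let $B=A_\p A_{\p'}$, a ring of fractions of $A$. Its localizations of depth one are rings $A_\q$ with $\q\subsetneq\p$ and $\q\subsetneq\p'$. They are points by Lemma \ref{basic}(1), so $\xi_\p$ and $\xi_{\p'}$ agree there. Hence $\xi_\p B=\xi_{\p'}B$, and
\[
(\xi_\p\cap A)A_{\p'}=\xi_\p B\cap A_{\p'}\supseteq\xi_{\p'} .
\]
It follows that $X_0A_{\p'}=\xi_{\p'}$. So $X_0O=\xi_O$ for all $O\notin D$, and $\rho(X_0E)=\xi$.
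\end{proof}

\begin{proof}[Proof of Theorem $\ref{thmA}$]
Proposition \ref{strict} gives $(1)\Leftrightarrow(3)$, and Lemma \ref{nec} gives $(2)\Rightarrow(3)$. Under (3), Lemmas \ref{inj} and \ref{surj} give the first isomorphism, and dividing by $K^\times$ gives the second. In particular, $\calS^v(R)$ is a union of groups.
\end{proof}

The maps between the constituent groups are composites of the following two kinds.

\begin{prop}\label{cover}
Assume {\rm(C)}. Let $D$ be a finite down-set of $\calT$, let $O$ be maximal in $D$, and put $D_0=D\setminus\{O\}$. If $O$ is deep, then $\Pic_{D_0}\to\Pic_D$ is injective. If $O$ is pinched, then $\Div_{D_0}\to\Div_D$ is surjective, and $\xi\mapsto\xi_O$ identifies its kernel with $(O')^\times/O^\times$.
\end{prop}

\begin{proof}
If $O$ is deep, then $\xi_O$ is the intersection of the $\xi_Q$ with $Q\supsetneq O$. This gives the first assertion.

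Let $O$ be pinched. By Lemma \ref{basic}(2), every point $Q\supsetneq O$ contains $O'$, and $O'$ is the intersection of these points. This identifies the kernel. Given $\rho(X)\in\Div_D$, the ideal $XO'$ is locally principal over the semilocal ring $O'$. Write $XO'=xO'$. Then $\xi_O=xO$ extends $\rho(X)$ to an element of $\Div_{D_0}$.
\end{proof}

\begin{ex}\label{ex1}
Let $(S,\n)=k[[x,y]]$ and $R=k+\n^2$. Then $J(R)\subseteq\m_RS=\m_R$, so $R$ is strictly closed. The only child of $R$ is $S$, and $\m_RS=\n^2$. Thus $R$ is not Clifford $v$-regular.

A nonprincipal divisorial ideal $I$ equals $\m_R:(R:I)$, so it is an $S$-module and $I^n:I^n=S$ for all $n\ge1$. Hence every divisorial ideal is L-stable in the sense of \cite{KM}. The hypothesis on the $t$-dimension in \cite[Theorem 2.2]{KM} therefore cannot be dropped. This answers \cite[Remark 2.11(2)]{KM}.
\end{ex}

\begin{ex}\label{ex2}
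Let $(S,\n)$ be a normal Noetherian local domain with $\dim S\ge2$. Let $R$ be the preimage of a proper subfield of finite index of $S/\n$. Then (C) holds and $\calT=\{R\subset S\}$. The three constituent groups are $0$, $0$ and $\Cl(S)$. So the maps between these groups need not be surjective, in contrast to \cite[Lemma 5.10]{I}.

Next let $S=k[t^2,t^3,x]$, $M_i=(t^2,t^3,x-i)$ and $R=k+(M_0\cap M_1)$. Again (C) holds. The set $\calT$ consists of a least element, the two deep points $S_{M_0}$ and $S_{M_1}$, and the greatest element $S_{(t^2,t^3)}$. It is not a forest.
\end{ex}

\begin{ex}\label{ex3}
Nagata \cite[Appendix, Example 2]{N} constructed a regular domain $S$ containing a field $k$, with exactly two maximal ideals, of heights one and two, both with residue field $k$. Let $\m$ be their intersection and $R=k+\m$. The children of $R$ are a DVR and a deep ring, and (C) holds. Since $\rho(\m^2)$ and $\rho(\m)$ differ at the DVR, $(\m^2)^v\ne\m$. At every other nonzero prime, $R$ is a DVR. Thus $R$ is Clifford $v$-regular of $t$-dimension two and has no $t$-idempotent $t$-prime. This answers \cite[Remark 2.11(4)]{KM}.
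\end{ex}

\section{Labelled forests of strictly closed domains}\label{forests}

\begin{dfn}\label{adm}
Let $p$ be zero or a prime, and let $c\in\{0,p\}$. A chain $N_0\subseteq N_1\subseteq\cdots$ of abelian groups has \emph{type $(c,p)$} if there are $a\ge0$ and subgroups $0=H_{-1}\subseteq H_0\subseteq H_1\subseteq\cdots$ with $H_n\subseteq N_n$, such that $N_n=N_a+H_n$ for $n\ge a$ and the following holds.
\begin{enumerate}[(i)]
\item If $c=p=0$, then $H_n$ is divisible for $n\ge a$.
\item If $c=p>0$, then $pH_n=0$ for all $n$.
\item If $c=0<p$, then $pH_n\subseteq H_{n-1}$ for all $n\ge0$, and there is $s\ge1$ with $pH_{n+s}=H_n$ for all $n\ge a$.
\end{enumerate}
A labelled forest is \emph{admissible} if each tree has finitely many branches, and there are numbers $c$ and $p_T$ (one for each tree $T$), each zero or a prime, such that:
\begin{enumerate}[(a)]
\item if $c>0$, then all $p_T$ equal $c$, while if $c=0$, then each prime equals $p_T$ for only finitely many $T$;
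\item the labels along each infinite branch of $T$ form a chain of type $(c,p_T)$.
\end{enumerate}
\end{dfn}

The integer $a$ may always be increased. An eventually constant chain has every type.

\begin{thm}\label{thmB}
Conditions $(1)$--$(3)$ of Theorem {\rm B} are equivalent, and the labelled forest is determined by $M$.
\end{thm}

Uniqueness is immediate. The group $G$ is the group of units of $M$. The elements of $\calT$ correspond to the idempotents other than the identity that are not products of two other idempotents, and the order is divisibility. The label $N_\tau$ is the stabilizer in $G$ of the corresponding idempotent. The implication $(2)\Rightarrow(1)$ is clear. We prove $(1)\Rightarrow(3)$ here and $(3)\Rightarrow(2)$ in Section \ref{construction}.

Assume that $R=R^*$ satisfies $(S_2)$. Then (C) holds, all points have dimension one, and inclusion of points is descent. Thus $\calT$ is a forest, and
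\[
\Div_\emptyset=\bigoplus_{\operatorname{ht}P=1}K^\times/R_P^\times,\qquad G:=\Cl^v(R)=\Pic_\emptyset .
\]
Let $O\in\calT$, and let $R_P=O_0\subset\cdots\subset O_n=O$ be its line of descent. Define
\begin{equation}\label{An}
A_{-1}=O_0,\qquad \p_i=\m_{O_i}\cap A_{i-1},\qquad A_i=\p_i:\p_i,
\end{equation}
and set $A_O=A_n$. In passing from $A_{i-1}$ to $A_i$, the local ring $O_i$ is replaced by its children, and the other local rings are unchanged. So the localizations of $A_O$ at its maximal ideals are the minimal points with center $P$ outside $\down O$. Hence $A_O^\times/R_P^\times$ is the kernel of $\Div_\emptyset\to\Div_{\down O}$. Let $N_O$ be its image in $G$. Proposition \ref{cover} shows that
\begin{equation}\label{onto}
A_O^\times\longrightarrow(O')^\times/O^\times\quad\text{is surjective.}
\end{equation}

\begin{prop}\label{forest}
We have $\calS^v(R)\cong M(G,\calT,N)$.
\end{prop}

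\begin{proof}
By Proposition \ref{cover}, $\Div_\emptyset\to\Div_D$ is surjective. Let $U_D$ be its kernel. If $O$ is maximal in $D$, then $U_D/U_{D\setminus\{O\}}\cong(O')^\times/O^\times$ through the component at $O$. By \eqref{onto}, $U_{\down O}$ maps onto this quotient. By induction, $U_D$ is generated by the groups $U_{\down O}$ with $O\in D$. Thus $\Pic_D=G/N_D$, compatibly with restriction, and Theorem \ref{thmA} applies.
\end{proof}

The square-zero ideals in the next proof are familiar from analytically ramified stable rings; see \cite{O2}.

\begin{prop}\label{admissible}
The labelled forest $(G,\calT,N)$ is admissible.
\end{prop}

\begin{proof}
Let $c$ be the characteristic of $K$. For the tree $T$ with root $R_P$, let $p=p_T$ be the characteristic of $R/P$. Condition (a) holds because a nonzero element lies in finitely many height-one primes.

By Lemma \ref{finite} and the Krull--Akizuki theorem, the union of a maximal chain of points with center $P$ is a DVR. Distinct chains give distinct DVRs, and only finitely many DVRs of $K$ contain $R_P$. So there are finitely many such chains, and $T$ has finitely many branches.

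Let $O_0\subset O_1\subset\cdots$ be an infinite branch of $T$, with labels $N_n$ and union $V$. Let $t$ be a uniformizer of $V$. The residue field of $V$ is finite over that of $O_0$. We can therefore choose $a$ such that, for $n\ge a$, we have $O_n'=O_{n+1}$, $t\in O_n$, and $O_n$ has the same residue field as $V$. For these $n$, the ideal $\m_{O_n}$ is principal over $O_{n+1}$ and contains $t$. Hence $\m_{O_n}=tO_{n+1}$.

For $n\ge a$, the map of completions $\hat O_n\to\hat V$ is surjective. Let $\kk_n$ be its kernel. The maximal ideal of $\hat O_n$ is $t\hat O_{n+1}$, so $\kk_n=t\kk_{n+1}$. For every $m$,
\[
\kk_n^2=t^{2m}\kk_{n+m}^2\subseteq t^{2m}\kk_{n+m}=t^m\kk_n .
\]
Thus $\kk_n^2=0$, and $\kk_n$ is a $\hat V$-module.

Let $A_n$ be as in \eqref{An}. For large $r$, the ideal $\m_{O_0}^rA_n$ lies in $\m_{O_0}$, and $A_n^\times/A_{-1}^\times$ may be computed modulo this ideal. Hence $A_n^\times/A_{-1}^\times=\hat A_n^\times/\hat A_{-1}^\times$. We obtain a homomorphism $\theta:\bigcup_n\hat A_n^\times\to G$ with $\theta(\hat A_n^\times)=N_n$ and $\theta(\hat A_{-1}^\times)=0$.

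For $n\ge a$ we have $\hat A_{n-1}=\hat O_n\times B$, with $B$ independent of $n$. Put
\[
\kk=\bigcup_{n\ge a}\kk_n\times0,\qquad \Lambda_n=\kk\cap\hat A_n,\qquad H_n=\theta(1+\Lambda_n)\quad(n\ge-1).
\]
Since $\kk^2=0$, the map $x\mapsto\theta(1+x)$ is additive. We have $H_{-1}=0$ and $H_n\subseteq N_n$. For $n\ge a$ we have $\Lambda_n=\kk_{n+1}\times0$ and $\hat A_n=\hat A_a+\Lambda_n$. So $\hat A_n^\times=\hat A_a^\times(1+\Lambda_n)$, and $N_n=N_a+H_n$.

If $p=0$, then $\Lambda_n$ is a $\mathbb Q$-vector space, which gives (i). If $c=p>0$, then $p\Lambda_n=0$, which gives (ii). Let $c=0<p$. Since $p\in\p_n$, we have $pA_n\subseteq A_{n-1}$, and so $p\Lambda_n\subseteq\Lambda_{n-1}$. Write $pV=t^sV$. Then $p\Lambda_{n+s}=t^s\Lambda_{n+s}=\Lambda_n$ for $n\ge a$. This gives (iii).
\end{proof}

This proves $(1)\Rightarrow(3)$ of Theorem \ref{thmB}. We record two special cases of the theorem.

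\begin{cor}
Consider Noetherian domains satisfying $(S_2)$.
\begin{enumerate}[$(1)$]
\item The $v$-class semigroups of the strictly closed ones with finite normalization are exactly the monoids $M(G,\calT,N)$ with $\calT$ finite. The group and the labels are arbitrary.
\item The $v$-class semigroups of the Boole $v$-regular ones are exactly the monoids of finite down-sets, under union, of forests in which each tree has finitely many branches.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem A, Proposition 5.11]{I}, $\bar R$ is finite over $R$ if and only if $\calS^v(R)$ has finitely many idempotents. This gives (1). Assertion (2) is the case $G=0$.
\end{proof}

\begin{ex}
Let $\calT=\{0<1<\cdots\}$, $G=\mathbb Z[1/2]$ and $N_n=2^{-n}\mathbb Z$. In types (ii) and (iii) the groups $H_n$ are torsion, and $N_n$ has no nonzero torsion or divisible subgroup. So this labelled forest is not admissible, although each of its finite truncations is.
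\end{ex}

\section{Construction of domains with a prescribed class semigroup}\label{construction}

Fix $d\ge1$ and an admissible labelled forest $(G,\calT,N)$, with its numbers $c$ and $p_T$. We first build one local domain for each tree. We then combine these domains and adjust the class group.

Let $k$ be the prime field of characteristic $c$. For each tree $T$, take variables $t_T$, $z_T$, and $y_b$ for the branches $b$ of $T$. Let $L_T$ be the field they generate over $k$, and let $L$ be the field generated by the variables of all trees. Let $\mathbf X$ be a further set of variables, consisting of
\[
X_{\tau,g}\ (\tau\in\calT,\ g\in N_\tau),\qquad U_g,U_g',U_g''\ (g\in G),\qquad Z_1,\dots,Z_d,
\]
and an infinite set $\mathbf Y$ with $|\mathbf Y|\ge|G|$. Put $K=L(\mathbf X)$ and $K_0=L(\mathbf X\setminus\mathbf Y)$.

Let $O$ be a one-dimensional Noetherian local domain with field of fractions $L_T$. We write $\tilde O$ for its Nagata extension in all variables of $K$ other than those of $L_T$, that is, the localization of the polynomial ring at the extension of $\m_O$. It is faithfully flat over $O$ and is one-dimensional with maximal ideal $\m_O\tilde O$, hence Noetherian. We have $(\tilde O)'=O'\otimes_O\tilde O$, so its children are the rings $\tilde Q$ for the children $Q$ of $O$. Thus (C) and the tree of points are preserved.

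\begin{lem}\label{inter}
Let $O_1,\dots,O_r$ be one-dimensional Noetherian local domains with the same field of fractions, no two of which lie in a common DVR of that field. Then $B=\bigcap O_i$ is Noetherian, and its localizations at maximal ideals are the $O_i$.
\end{lem}

\begin{proof}
Fix $i$. By approximation, choose $u$ with negative value at the DVRs containing $O_i$, and with positive value at those containing the other $O_j$. If $x$ lies in the Jacobson radical of $\bar O_j$, then $x^n\in\m_{O_j}$ for large $n$, because $O_j[x]$ is finite over $O_j$. So for large $n$, the element $h=u^n/(1+u^n)$ is a unit of $O_i$ and lies in $\m_{O_j}$ for $j\ne i$.

Any element of $O_i$ is multiplied into $B$ by a power of $h$. Hence $O_i$ is the localization of $B$ at $\m_{O_i}\cap B$, and these primes are incomparable. An element of $B$ outside all of them is a unit. Thus $B$ is semilocal and locally Noetherian.
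\end{proof}

Until the end of Lemma \ref{phi}, we fix a tree $T$ and write $t=t_T$, $z=z_T$, $p=p_T$ and $\delta=\partial/\partial z$. The root has level $0$. Choose $a$ so large that each finite branch ends at level at most $a$, no two branches share an element of level $a$, and $a$ serves in Definition \ref{adm} for every infinite branch.

If $c=p$, put $\pi=t$ and $s_b=1$ for all branches $b$. If $c\ne p$, put $\pi=p$, let $s_b$ be the integer $s$ of (iii) when $b$ is infinite, and put $s_b=1$ when $b$ is finite. Choose a tower $k_0\subset\cdots\subset k_{a+1}$ of separable quadratic extensions, starting with the prime field of characteristic $p$.

For each branch $b$, take a complete DVR $W_b$ of characteristic $c$ with residue field $k_{a+1}$. If $c\ne p$, take it with absolute ramification index $s_b$. Every nonempty open subset of $W_b$ is uncountable. So we can embed $L_T$ in the field of fractions of $W_b$ in such a way that $t$ is a uniformizer, $y_b$ is a unit whose residue generates $k_{a+1}$, and the other $y_{b'}$ lie in the maximal ideal. The rings $V_b=W_b\cap L_T$ are then distinct DVRs with uniformizer $t$ and residue field $k_{a+1}$, and $\pi V_b=t^{s_b}V_b$. The subfield generated by $t$ and the $y_{b'}$ is killed by $\delta$ and is dense for each $V_b$.

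For $m\ge0$, set
\[
V_b(m)=\{f\in V_b\mid\delta f\in t^{-m}V_b\}.
\]
By density, there is $z_m$ with $\delta z_m=0$ and $\omega_m=(z-z_m)/t^m\in tV_b$. Then $\delta\omega_m=t^{-m}$. Every residue class of $V_b$ contains an element killed by $\delta$, so
\[
V_b(m+1)=V_b(m)+V_b(m)\omega_{m+1}\ne V_b(m).
\]
Hence $V_b=\bigcup_mV_b(m)$ is integral over $V_b(m)$. So $V_b(m)$ is a one-dimensional local domain with normalization $V_b$ and residue field $k_{a+1}$. Its maximal ideal is $tV_b(m+1)$, which is finitely generated. Therefore $V_b(m)$ is Noetherian, and $V_b(m)'=V_b(m+1)$.

\begin{lem}\label{tree}
There is a one-dimensional Noetherian local domain $R_T$ with field of fractions $L_T$ satisfying {\rm(C)}, and an isomorphism $\tau\mapsto O_\tau$ from $T$ onto $\calT(R_T)$, with the following properties. Let $\tau$ have level $n$.
\begin{enumerate}[$(1)$]
\item The DVRs of $L_T$ containing $O_\tau$ are the $V_b$ with $\tau\in b$. If $n\le a+1$, the residue field of $O_\tau$ is the subfield $k_n$ of the residue field of each of them.
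\item Let $\tau$ lie on an infinite branch $b$. Then $O_\tau=V_b(n-a-1)$ if $n>a$, and $\delta(O_\tau)\subseteq\pi^{a+1-n}V_b$ if $n\le a+1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n>a$, define $O_\tau$ by (2). For $n\le a$ we use descending induction. If $\tau$ is the last element of a branch $b$, put $B=V_b$. Otherwise put $B=\bigcap O_\sigma$, where $\sigma$ runs over the immediate successors of $\tau$, and apply Lemma \ref{inter}.

The ring $B/\pi B$ is a product of Artinian local $k_0$-algebras whose residue fields are finite extensions of $k_{n+1}$. By Hensel's lemma, $k_n$ lifts to each factor. Let $O_\tau$ be the preimage in $B$ of the diagonal copy of $k_n$. Then $B$ is finite over $O_\tau$, so $O_\tau$ is Noetherian. It is local with maximal ideal $\pi B$, and $O_\tau'=B\ne O_\tau$. This gives (1) and the required children. Let $R_T$ be the ring at the root. It satisfies (C) by construction.

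It remains to bound $\delta(O_\tau)$. Let $f\in O_\tau$, and let $q$ be a monic polynomial over $k\cap O_\tau$ that lifts the minimal polynomial over $k_0$ of the residue of $f$. Then $q(f)\in\pi B$, and $q'(f)$ is a unit. By induction, $q'(f)\delta f\in\pi\delta(B)\subseteq\pi^{a+1-n}V_b$.
\end{proof}

Let $b$ be an infinite branch, with labels $N_n$, subgroups $H_n$, and $s=s_b$. Put $N_{-1}=0$. We define an ascending family $(F_m)_{m\in\mathbb Z}$ of subgroups of $G$, with $F_m=H_{a+m}$ for $m>0$. If $c=p$, put $F_m=0$ for $m\le0$. If $c\ne p$, extend the family by the rule $F_m=pF_{m+s}$, which already holds for $m>0$. In the latter case $F_{-js}=p^jH_a\subseteq H_{a-j}$ for $0\le j\le a+1$. So in both cases,
\begin{equation}\label{filt}
N_{a+m}=N_a+F_m\quad(m\ge0),\qquad F_{-js}\subseteq N_{a-j}\quad(0\le j\le a+1).
\end{equation}

\begin{lem}\label{psi}
There is an additive map $\psi_b:K\to G$ such that $\psi_b(K_0)=0$ and $\psi_b(t^{-m}\tilde V_b)=F_m$ for all $m\in\mathbb Z$.
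\end{lem}

\begin{proof}
Let $E=K/K_0$, and let $E_m$ be the image of $t^{-m}\tilde V_b$. The group $E_m/E_{m-1}$ is the quotient of the residue field of $\tilde V_b$ by that of $\tilde V_b\cap K_0$. It is thus a $k_0$-vector space of dimension at least $|\mathbf Y|$.

Suppose that $c=p$. Choose a vector space complement $C_m$ of $E_{m-1}$ in $E_m$, so that $E/E_0=\bigoplus_{m>0}C_m$. By (i) or (ii), each $C_m$ admits an additive surjection onto $F_m$. These maps define $\psi_b$.

Suppose that $c\ne p$, and put $m_0=-(a+1)s$, so that $F_{m_0}=0$. Now $E$ is a $\mathbb Q$-vector space with $pE_m=E_{m-s}$. Choose elements $e_i\in E_{m_i}$ that lift bases of the quotients $E_m/E_{m-1}$ for $m_0<m\le m_0+s$. For every $m>m_0$, the elements $p^{-j}e_i$ with $m_i+js=m$ give a basis of $E_m/E_{m-1}$. Hence $E/E_{m_0}$ is the direct sum, over $i$, of the Pr\"ufer groups generated by the $p^{-j}e_i$. Its subgroup $E_m/E_{m_0}$ is generated by the $p^{-j}e_i$ with $m_i+js\le m$.

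To the pairs $(m,h)$ with $m>m_0$ and $h\in F_m$, assign distinct indices $i$ with $m_i\equiv m\pmod s$. Since $pF_{l+s}=F_l$ for all $l$, there are elements $h_j\in F_{m_i+js}$ for $j\ge0$ with $ph_{j+1}=h_j$ and $h_{(m-m_i)/s}=h$. Also $ph_0\in F_{m_0}=0$. Send $p^{-j}e_i$ to $h_j$, and send the unassigned summands to zero. This defines $\psi_b$.
\end{proof}

For $\sigma\in T$, write $\tilde A_\sigma$ for the ring $A_O$ of Section \ref{forests} attached to the point $O=\tilde O_\sigma$ of $\tilde R_T$. Note that $\tilde A_\sigma\subseteq\tilde O_\tau$ whenever $\tau\not\le\sigma$.

\begin{lem}\label{phi}
There is a homomorphism $\phi_T:K^\times\to G$ that vanishes on $L^\times$ and on $\tilde R_T^\times$, such that $\phi_T(\tilde A_\sigma^\times)=N_\sigma$ for all $\sigma\in T$.
\end{lem}

\begin{proof}
Let $\tau$ have level $n\le a$. Choose a branch $b\ni\tau$ and distinct elements $\alpha,\alpha'\in k_{n+1}$ that are conjugate over $k_n$. For $f\in K^\times$, let $\bar f$ be the residue of the unit $t^jf$ of $\tilde V_b$, for the appropriate $j$. It is a rational function over $k_{a+1}$. For $g\in N_\tau$ and $X=X_{\tau,g}$, put
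\[
\lambda_{\tau,g}(f)=\ord_{X-\alpha}\bar f-\ord_{X-\alpha'}\bar f\in\mathbb Z .
\]
This vanishes if $f$ does not involve $X$. It also vanishes on $\tilde O_\tau^\times$, where $\bar f$ has coefficients in $k_n$.

For an infinite branch $b=(\tau_0<\tau_1<\cdots)$, put $\mu_b(f)=\psi_b(\delta f/f)$. This vanishes on $K_0^\times$. A unit of $\tilde O_\tau$ is a quotient of primitive polynomials over $O_\tau$, and $\delta$ acts on their coefficients. So Lemma \ref{tree}(2) and \eqref{filt} give
\begin{equation}\label{mu}
\mu_b(\tilde O_{\tau_{n+1}}^\times)\subseteq N_{\tau_n}\quad(n\ge0),\qquad \mu_b(\tilde R_T^\times)=0 .
\end{equation}
Define
\[
\phi_T(f)=\sum_{\tau,g}\lambda_{\tau,g}(f)\,g+\sum_{b\text{ infinite}}\mu_b(f).
\]
The sum is finite for each $f$, and it vanishes on $L^\times$ and $\tilde R_T^\times$. Let $f\in\tilde A_\sigma^\times$. Then $\lambda_{\tau,g}(f)=0$ unless $\tau\le\sigma$. By \eqref{mu}, $\mu_b(f)\in N_\tau$, where $\tau$ is the last element of $b$ with $\tau\le\sigma$. Hence $\phi_T(\tilde A_\sigma^\times)\subseteq N_\sigma$.

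We prove the reverse inclusion by induction on the level $n$ of $\sigma$. Suppose that $n\le a$, and let $g\in N_\sigma$. With $b$ and $\alpha$ as chosen for $\sigma$, take $x\in A_{O_\sigma}\subseteq L_T$ with residue $\alpha$ in $V_b$. This is possible because the child of $O_\sigma$ contained in $V_b$ is a localization of $A_{O_\sigma}$ at a maximal ideal, and its residue field contains $k_{n+1}$. Then $X_{\sigma,g}-x$ is a unit of $\tilde A_\sigma$ lying in $K_0$, and $\phi_T$ sends it to $g$.

Suppose that $n=a+m$ with $m>0$. Let $b$ be the branch through $\sigma$, and let $\sigma'$ be the predecessor of $\sigma$. The image of $\tilde A_\sigma^\times$ contains $N_{\sigma'}$ by induction, and $N_{\sigma'}\supseteq F_{m-1}$. On $\tilde A_\sigma^\times$, all terms of $\phi_T$ other than $\mu_b$ take values in $N_{\sigma'}$. By \eqref{filt}, it suffices to show that $\mu_b$ maps $\tilde A_\sigma^\times$ onto $F_m/F_{m-1}$.

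Let $h\in F_m$, and write $h=\psi_b(t^{-m}x)$ with $x\in\tilde V_b$. Choose $y\in\tilde{V_b(0)}$ with $y\equiv x\pmod{t\tilde V_b}$. Then $u=1+\omega_my$ is a unit of $\tilde{V_b(m)}=(\tilde O_\sigma)'$, and
\[
\delta u/u\equiv t^{-m}x\pmod{t^{1-m}\tilde V_b}.
\]
Thus $\mu_b(u)\equiv h\pmod{F_{m-1}}$. By \eqref{onto}, we can multiply $u$ into $\tilde A_\sigma^\times$ by a unit of $\tilde O_\sigma=\tilde{V_b(m-1)}$. This changes $\mu_b(u)$ only by an element of $F_{m-1}$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(2)$ in Theorem $\ref{thmB}$]
Let
\[
\Omega=L[\mathbf X][\,U_gU_g'/U_g''\mid g\in G\,].
\]
This is a Krull domain whose divisor class group is free on the set $G$ (\cite{Cl}; see also \cite[\S14]{F}). It is positively graded, so $\Omega^\times=L^\times$. For $\mathfrak M=(Z_1,\dots,Z_d)\Omega$, the ring $\Omega_{\mathfrak M}$ is regular local of dimension $d$.

Let $\calX$ consist of the rings $\tilde R_T$, the ring $\Omega_{\mathfrak M}$, and the DVRs $\Omega_\p$ for the height-one primes $\p\not\subseteq\mathfrak M$. Put $B=\bigcap_{O\in\calX}O$. Note that $\mathbf Y\subseteq B$.

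Each $x\in K^\times$ is a unit in almost all members of $\calX$. Indeed, $x$ is a quotient of polynomials over $k$ involving the variables of finitely many trees. By Definition \ref{adm}(a), their nonzero coefficients are units in almost all $R_T$.

By Lemma \ref{tree}(1) and the proof of Lemma \ref{inter}, some power $\pi_T$ of $t_T$ lies in $\m_{R_T}$. It is a unit in every member of $\calX$ other than $\tilde R_T$.

\begin{claim}\label{sep}
For distinct $O,O_1\in\calX$ and $x\in K$, there is $h\in B\cap O^\times$ with $hx\in O_1$.
\end{claim}

If $O_1=\tilde R_T$, take a power of $\pi_T$. Suppose that $O_1$ is a localization of $\Omega$. It suffices to find $h\in\Omega\cap O^\times$ with $hx\in O_1$, since we may then multiply by powers of $\pi_T$ for the finitely many $T$ with $h\notin\tilde R_T$. If $O=\tilde R_T$, write $\pi_T^rx=f/h$ with $f,h$ polynomials over $R_T$ and $h$ primitive. Then $h$ and $hx$ lie in $L[\mathbf X]\subseteq\Omega$. If $O$ is a localization of $\Omega$, then no height-one prime of $\Omega$ survives in both $O$ and $O_1$. So each of the finitely many poles of $x$ on $O_1$ contains a unit of $O$, and we take a product of powers of these units. This proves the claim.

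\medskip
It follows that no member of $\calX$ contains another, and that each is a localization of $B$. For $\calY\subseteq\calX$, put $\Div(\calY)=\bigoplus_{O\in\calY}K^\times/O^\times$, and let $\Cl(\calY)$ be its quotient by the image of $K^\times$. Since $\Omega_{\mathfrak M}$ is a UFD, the members of $\calX$ other than the $\tilde R_T$ together contribute the divisor group of $\Omega$. This gives an exact sequence
\[
L^\times\longrightarrow\bigoplus_TK^\times/\tilde R_T^\times\longrightarrow\Cl(\calX)\longrightarrow\Cl(\Omega)\longrightarrow0 .
\]
As $\Cl(\Omega)$ is free on $G$, the maps $\phi_T$ extend to a surjection $\phi:\Cl(\calX)\to G$.

Let $\xi\in\Div(\calX)$, viewed as a family of principal fractional ideals. By Claim \ref{sep}, each $\xi_O$ has a generator that lies in $\xi_{O_1}$ for all $O_1$. One such element generates almost all components. Hence there are $f_1,\dots,f_r\in K^\times$ with $\sum_if_iO=\xi_O$ for all $O\in\calX$. Given any such elements, choose distinct $Y_1,\dots,Y_r\in\mathbf Y$ not occurring in them, and put $f=\sum_if_iY_i$.

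\begin{claim}\label{prime}
The divisor of $f$ is $\xi+\p_f$ for a height-one prime $\p_f\not\subseteq\mathfrak M$ of $\Omega$.
\end{claim}

Let $K_1$ be the field generated by the variables other than $Y_1,\dots,Y_r$. The members $O$ of $\calX$ are of two kinds. Those of the first kind are Nagata extensions of $O\cap K_1$ in $Y_1,\dots,Y_r$. They include the $\tilde R_T$ and $\Omega_{\mathfrak M}$. For such $O$, some $f_j$ generates $\xi_O$, and $f/f_j$ is a primitive polynomial. So $fO=\xi_O$.

Those of the second kind are localizations of $K_1[Y_1,\dots,Y_r]$ at height-one primes. There $\xi_O=O$, and $f$ is a prime element of this polynomial ring. Let $\p_f$ be the corresponding prime of $\Omega$. It is not contained in $\mathfrak M$, because some $f/f_j$ is a unit of $\Omega_{\mathfrak M}$. This proves the claim.

\medskip
Let $\calY$ be obtained from $\calX$ by deleting all $\Omega_\p$ with $\p\not\subseteq\mathfrak M$ and $\phi([\p])=0$. By Claim \ref{prime}, the deleted primes generate $\ker\phi$. So $\phi$ induces an isomorphism $\Cl(\calY)\cong G$.

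Set $R=\bigcap_{O\in\calY}O$. Since $R\supseteq B$, each $O\in\calY$ is the localization of $R$ at $\m_O\cap R$, and these primes are incomparable. Let $I$ be an ideal of $R$ contained in none of them. Choose nonzero $f_1,\dots,f_r\in I$ that generate the unit ideal in every $O\in\calY$. The deleted rings are DVRs, so $\xi=(\sum_if_iO)_{O\in\calX}$ is a divisor supported on deleted primes. Then $\phi([\p_f])=-\phi([\xi])=0$, so $\p_f$ is deleted too. Hence $f=\sum_if_iY_i\in I$ is a unit of $R$.

Thus $\calY$ is exactly the set of localizations of $R$ at maximal ideals. The ring $R$ is locally Noetherian, and each nonzero element lies in finitely many maximal ideals, so $R$ is Noetherian. It is Cohen-Macaulay of dimension $d$. It satisfies (C), so it is strictly closed by Theorem \ref{thmA}.

By Lemma \ref{tree}, $\calT(R)\cong\calT$. We have $\Cl^v(R)=\Cl(\calY)\cong G$, and by Lemma \ref{phi} the label at $\tilde O_\sigma$ corresponds to $N_\sigma$. Proposition \ref{forest} now gives $\calS^v(R)\cong M(G,\calT,N)$.
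\end{proof}

\end{document}
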